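\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Exh}{Exh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
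\newtheorem{quest}[thm]{Question}

\title{Definability and universality in idealized forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schilhan proved that a $\sigma$-ideal which is provably $\bD^1_2$ on $\bS^1_1$ and has the universality property yields a proper forcing and satisfies a dichotomy for analytic sets. We show in $\ZFC$ that the dichotomy holds for every ideal that is $\bD^1_2$ on $\bS^1_1$, with no universality at all. For ideals with a Borel base we also measure the cost of dropping definability instead. Universality alone gives the dichotomy for $\bS^1_2$ sets exactly when $\omega_1$ is inaccessible to reals, and it gives properness in all forcing extensions exactly when every set has a sharp. Further, we answer a question of Schilhan by showing that true eventually different forcing is proper below some condition. We also show that the eventual difference, refining and localization ideals are not $\bD^1_2$ on $\bS^1_1$.
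\end{abstract}

\maketitle

\section{Introduction}

The \emph{idealized forcing} $\bP_\sI$ of a $\sigma$-ideal $\sI$ on a Polish space is the set of Borel sets outside $\sI$, ordered by inclusion. Two basic questions about an ideal are whether $\bP_\sI$ is proper, and whether each positive analytic set has a positive Borel subset. In Zapletal's book \cite{Zapletal2008} they are answered for many classes of ideals, one class at a time. Schilhan \cite{Schilhan} recently found a common source for these answers, the \emph{universality property}. Roughly, it asks that a real which avoids the small sets of a countable model should still do so in a suitably chosen generic extension by any given forcing.

His main theorem has two hypotheses: $\sI$ has the universality property, and $\sI$ is provably $\bD^1_2$ on $\bS^1_1$. It concludes that $\bP_\sI$ is proper in every forcing extension, and that $\sI$ satisfies the \emph{dichotomy} for analytic sets: each of them is covered by a Borel set in $\sI$ or has a Borel subset outside $\sI$. From sharps he also obtains the dichotomy for coanalytic sets (see \cite[Corollary 3.14 and Theorem 5.2]{Schilhan}). We take the two hypotheses apart and prove the following.

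\begin{itemize}
\item The dichotomy for analytic sets holds for \emph{every} ideal that is $\bD^1_2$ on $\bS^1_1$. Neither universality nor provability is needed, and one gets Borel uniformization on a positive set as well (Theorem~\ref{thm:reflection}). This does not extend to coanalytic sets (Example~\ref{ex:coanalytic}).
\item If $\omega_1$ is inaccessible to reals, then every ideal with a Borel base and the universality property satisfies the dichotomy for all $\bS^1_2$ sets. The assumption on $\omega_1$ is necessary (Theorem~\ref{thm:sigma12}), and in $L$ even the analytic case fails (Theorem~\ref{thm:inL}).
\item There is an $F_\sigma$ relation with the universality property whose forcing is proper if and only if $\omega_1$ is inaccessible to reals (Theorem~\ref{thm:RL}). Consequently, the properness theorem holds for all ideals with a Borel base, in all forcing extensions, if and only if every set has a sharp (Theorem~\ref{thm:sharps}). That sharps suffice is due to Schilhan; the converse is new.
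\end{itemize}

The second theme of \cite{Schilhan} is a problem of Khomskii \cite[Example 2.5.6]{Khomskii} on the forcings attached to eventual difference and to refining. Schilhan shows that each of them collapses the continuum below some condition. One might expect such conditions to be dense, and \cite[Question 7.5]{Schilhan} asks whether the first forcing is proper anywhere. It is. We give a $G_\delta$ condition below which it is proper, and in which every eventually different real is universally eventually different (Theorem~\ref{thm:ed}). This answers both parts of the question. The forcing attached to localization by slaloms also has both proper and collapsing conditions (Theorems~\ref{thm:natural} and~\ref{thm:loc}).

The collapsing conditions also bear on definability. We use them to show that the ideals of all three relations fail to be $\bD^1_2$ on $\bS^1_1$ (Theorem~\ref{thm:natural}). For refining this was left open in \cite[Section 7.2]{Schilhan}, where no natural example of such a failure among ideals generated by Borel sets was known. Moreover, \cite[Question 6.9]{Schilhan} asks whether an ideal with a Borel base must be $\bD^1_2$ on $\bS^1_1$ on some positive set. The answer is no for $F_\sigma$ relations, and in $L$ it is no even under universality (Example~\ref{ex:list} and Theorem~\ref{thm:inL}). We do not settle the version of that question for proper forcings, nor whether refining forcing is somewhere proper.

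Section 2 fixes notation and states the results we quote. Section 3 contains the dichotomy theorems, and Section 4 the examples of ideals that are not $\bD^1_2$ on $\bS^1_1$. Section 5 treats properness in the absence of definability. The proper conditions for eventual difference and localization are built in Section 6.

\section{Preliminaries}

\subsection{Models and absoluteness}

We work in $\ZFC$ and follow the conventions of \cite{Schilhan}. A \emph{model} is a transitive model of a fixed large finite fragment of $\ZF+\DC$. Countable elementary submodels are identified with their transitive collapses. We call a countable model \emph{correct} if $\Sigma^1_2$ formulas are absolute between $V$ and each of its forcing extensions.

\begin{fact}[{\cite[Theorem 3.4]{FMW}, \cite[Fact 2.18]{Schilhan}}]\label{fact:sharps}
If every set has a sharp, then all sufficiently elementary countable models are correct.\footnote{The statement in \cite{Schilhan} mentions only sharps of reals. The theorem of \cite{FMW} on which it rests requires sharps of all sets.}
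\end{fact}

We say that $\omega_1$ is \emph{inaccessible to reals} if $2^\omega\cap L[a]$ is countable for every real $a$. In that case $\omega_1$ is an inaccessible cardinal in each $L[a]$. For standard facts we refer to \cite{Jech} and \cite{Kechris}.

\subsection{Idealized forcing}

Ideals are given by definitions with real parameters. Sets in $\sI$ are \emph{small}, the others are \emph{positive}, and $\sI\res B=\{A: A\cap B\in\sI\}$.

For a Borel relation $R\subseteq X\times Y$, a set $A\subseteq Y$ is positive for $\sI_R$ if for each countable $C\subseteq X$ some $y\in A$ satisfies $xRy$ for all $x\in C$. The $\sigma$-ideals of this form are those with a \emph{Borel base}. We write $\bP_R$ for $\bP_{\sI_R}$. Besides eventual dominance $<^*$, we consider three classical relations.
\begin{enumerate}
\item \emph{Eventual difference}: $x\neq^* d$ if $x(n)\neq d(n)$ for almost all $n$.
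\item \emph{Refining}: an infinite $r\subseteq\omega$ refines $x$ if $r\subseteq^* x$ or $r\subseteq^*\omega\setminus x$.
\item \emph{Localization}: $x\in^* S$ if $x(n)\in S(n)$ for almost all $n$. Here $S$ is a \emph{slalom}, that is, $S\colon\omega\to[\omega]^{<\omega}$ and $\sum_{n\geq1}|S(n)|/n^2<\infty$.
\end{enumerate}

\begin{definition}
An ideal $\sI$ on $X$ is \emph{$\mathbf\Gamma$ on $\bS^1_1$} if $\{z: A_z\in\sI\}$ is in $\mathbf\Gamma$ for every analytic $A\subseteq\omega^\omega\times X$. It is \emph{provably} so if, for a universal analytic set $A$, one $\mathbf\Gamma$ formula defines this set in all countable models containing the parameters of $\sI$. For $\bD^1_2$ we ask for a pair of formulas.
\end{definition}

Every ideal with a Borel base is provably $\bS^1_2$ on $\bS^1_1$.

\begin{fact}[{\cite[Lemma 2.7]{Schilhan}}]\label{fact:borel}
Let $\dot x\in M$ be a $\bP$-name for a real, and suppose that $\cP(\bP)^M$ is countable. Then $\{\dot x^H: H\text{ is $\bP$-generic over }M\}$ is Borel.
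\end{fact}

\subsection{Universal domination}

A real $x$ is \emph{pseudo-generic} over $M$ if it lies in no Borel set of $\sI^M$. For $\sI_R$ this means that $x$ is \emph{$R$-dominating} over $M$, i.e.\ $cRx$ for all $c\in M$.

\begin{definition}[\cite{Schilhan}]
A pseudo-generic real $x$ over $M$ is \emph{universally} pseudo-generic if for each forcing $\bQ\in M$ there is a $\bQ$-generic $G$ over $M$ such that $x$ is pseudo-generic over $M[G]$. The ideal has the \emph{total universality property} if this holds for all pseudo-generic reals over all countable models. It has the \emph{universality property} if it holds for those lying in a forcing extension of the model, and the \emph{weak universality property} if it holds for the $\bP_\sI$-generic ones.
\end{definition}

\begin{fact}[{\cite[Theorem 3.13]{Schilhan}}]\label{fact:proper}
Let $\sI$ have the weak universality property. Suppose that either $\sI$ is provably $\bD^1_2$ on $\bS^1_1$, or $\sI$ is provably $\bS^1_2$ on $\bS^1_1$ and all sufficiently elementary countable models are correct. Then $\bP_\sI$ is proper.
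\end{fact}

Let $\mu$ be a lower semicontinuous submeasure on a countable set $D$, and let $K=\Exh(\mu)$ consist of the $A\subseteq D$ with $\inf\{\mu(A\setminus F):F\text{ finite}\}=0$. This is a $P$-ideal. Its \emph{$P$-cover ideal} $\sI_K$ is the ideal of the relation ``$A\cap y$ is finite'' between $A\in K$ and $y\subseteq D$.

\begin{fact}[{\cite[Theorems 6.12--6.14]{Schilhan}; see also \cite{BHS}, \cite{FZ}}]\label{fact:pcover}
The ideals $\sI_K$ and $\sI_{<^*}$ have the total universality property and are provably $\bD^1_2$ on $\bS^1_1$. In particular their forcings are proper.
\end{fact}

\section{The dichotomy theorems}

\subsection{Without universality}

The first half of the next theorem is a second-level analogue of the First Reflection Theorem \cite[35.10]{Kechris}. We have not found either half in the literature. The idea is that if no countable stage of the canonical Borel approximation of an analytic set works, then the ideal can detect whether a search through the countable ordinals terminates.

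\begin{thm}\label{thm:reflection}
Let $\sI$ be a family of subsets of a Polish space $X$ that is closed under subsets.
\begin{enumerate}
\item If $\sI$ is $\bS^1_2$ on $\bS^1_1$, then every analytic set in $\sI$ is contained in a Borel set in $\sI$.
\item If $\sI$ is $\bPi^1_2$ on $\bS^1_1$ and $F\subseteq X\times\omega^\omega$ is analytic with $\proj(F)\notin\sI$, then $F$ contains the graph of a Borel function whose domain is a Borel set outside $\sI$.
\end{enumerate}
In particular, every ideal that is $\bD^1_2$ on $\bS^1_1$ satisfies the dichotomy for analytic sets.
\end{thm}

\begin{proof}
By Borel isomorphism we may assume that $X=\omega^\omega$. Fix a $\Sigma^1_2$ set $W\subseteq\omega^\omega$ that is not $\bPi^1_2$. By Shoenfield's theorem there is a $\Sigma_1$ formula $\varphi$ such that $z\in W$ iff $L_\alpha[z]\models\varphi(z)$ for some countable $\alpha>\omega$. Let $\alpha(z)$ be the least such $\alpha$, and put $\alpha(z)=\infty$ for $z\notin W$. If $v\in\WO$ has order type $|v|$, then a code for $L_{|v|}[z]$ is obtained by arithmetical recursion along $v$. So there are analytic relations $P$ and $N$ such that, for all $v\in\WO$,
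\[
P(v,z)\iff\alpha(z)\leq|v|,\qquad N(v,z)\iff\alpha(z)>|v|.
\]

Let $T$ be a tree on $\omega\times\omega$ and let $A=\{x: T_x\text{ is ill-founded}\}$. For $s\in\omega^{<\omega}$, let $v_s(x)$ code the Kleene--Brouwer ordering of the nodes of $T_x$ extending $s$. Let $o_s(x)$ be its order type if it is a well-order, and $\infty$ otherwise. The maps $v_s$ are continuous, and the sets $\{x:o_s(x)<\alpha\}$ are Borel for $\alpha<\omega_1$.

(1) Suppose that $A\in\sI$, but none of the Borel supersets $A^\alpha=\{x:o_\emptyset(x)\geq\alpha\}$, $\alpha<\omega_1$, is in $\sI$. The sets
\[
C_z=A\cup\{x: P(v_\emptyset(x),z)\}
\]
are the sections of an analytic set. If $z\notin W$ then $C_z=A$, and if $z\in W$ then $C_z=A^{\alpha(z)}$. Hence $\{z:C_z\in\sI\}$ is the complement of $W$. This set is not $\bS^1_2$, a contradiction.

(2) Choose $T$ so that $A=\proj(F)$ and so that a fixed continuous map sends the branches of $T_x$ into $F_x$, for every $x$. For $0<\alpha<\omega_1$ let
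\[
X_\alpha=\{x:\forall s\,(o_s(x)<\infty\rightarrow o_s(x)<\alpha)\}.
\]
By induction on the well-founded part of $T_x$, we have $x\in X_\alpha$ iff for every $s$,
\[
\forall n\,(o_{s^\frown n}(x)<\alpha)\ \rightarrow\ o_s(x)<\alpha.
\]
So $X_\alpha$ is Borel. For $x\in X_\alpha$, a node $s$ lies on a branch of $T_x$ iff $o_s(x)\geq\alpha$. Thus $A\cap X_\alpha$ is Borel, and on this set the leftmost branch of $T_x$ is a Borel function of $x$. It remains to find $\alpha$ with $A\cap X_\alpha\notin\sI$.

Suppose that there is none. The sets
\[
D_z=\{x\in A:\forall s\,(v_s(x)\notin\WO\vee N(v_s(x),z))\}
\]
are the sections of an analytic set. If $z\notin W$ then $D_z=A\notin\sI$, and if $z\in W$ then $D_z=A\cap X_{\alpha(z)}\in\sI$. Hence $\{z:D_z\in\sI\}=W$, which is not $\bPi^1_2$, a contradiction.
\end{proof}

Definability alone gives nothing beyond analytic sets, whatever large cardinals exist.

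\begin{exmp}\label{ex:coanalytic}
Let $\sI$ consist of the sets $A$ of linear orders on $\omega$ such that $A\setminus\WO$ is countable and the order types in $A\cap\WO$ are bounded below $\omega_1$. By the boundedness theorem, an analytic $A$ is in $\sI$ iff the analytic set $A\setminus\WO$ is countable. So $\sI$ is a $\sigma$-ideal which is even $\bPi^1_1$ on $\bS^1_1$. The coanalytic set $\WO$ is positive, and all its Borel subsets are small.
\end{exmp}

\begin{quest}
Is there such an example with a Borel base, assuming large cardinals?
\end{quest}

\subsection{Without definability}

We now keep universality and drop the $\bPi^1_2$ half of the definability hypothesis. The argument follows \cite[Theorems 5.2 and 5.3]{Schilhan}. The point is that it needs only one correct model, which does not have to be elementary.

\begin{lemma}\label{lem:correct}
If $\omega_1$ is inaccessible to reals, then every real $a$ belongs to a correct model.
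\end{lemma}

\begin{proof}
The set $N=L_{\omega_1}[a]$ is a model of $\ZFC$. Take a countable $\gamma$ with $a\in M=L_\gamma[a]\preccurlyeq N$. For $\bQ\in M$, the set $\cP(\bQ)^N$ is an element, hence a subset, of $M$. So any $\bQ$-generic $G$ over $M$ is generic over $N$, and $M[G]\preccurlyeq N[G]$. Since $N[G]$ contains all countable ordinals, $\Sigma^1_2$ formulas are absolute between $N[G]$ and $V$.
\end{proof}

\begin{thm}\label{thm:sigma12}
The following are equivalent:
\begin{enumerate}
\item $\omega_1$ is inaccessible to reals.
\item Every $\sigma$-ideal that is provably $\bS^1_2$ on $\bS^1_1$ and has the universality property satisfies the dichotomy for $\bS^1_2$ sets.
\item Every $\sigma$-ideal with a Borel base and the universality property satisfies the dichotomy for coanalytic sets.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). The ideal of countable sets has a Borel base and the universality property \cite[Lemma 3.8]{Schilhan}. So (3) implies the perfect set property for coanalytic sets, which is well known to imply (1).

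Assume (1), and let $\sI$ be as in (2). Let $A$ be $\bS^1_2$ and let $M$ be a correct model containing all parameters. Then each forcing extension of $M$ agrees with $V$ on which of its Borel sets are small. Let $N$ be the union of the Borel sets in $\sI^M$. This is a small Borel set, so we may assume that $A\not\subseteq N$.

The set $N$ has a code in an extension of $M$ in which the reals of $M$ are countable. By correctness, that extension contains a point of $A\setminus N$. So there are $\bP,\dot x\in M$ such that $\bP$ forces $\dot x$ to be in $A$ and pseudo-generic over $M$. By Fact~\ref{fact:borel} and upwards absoluteness,
\[
B=\{\dot x^H: H\text{ is $\bP$-generic over }M\}
\]
is a Borel subset of $A$.

Fix $x\in B$. By universality, $x$ is pseudo-generic over some forcing extension $M[G]$ in which $\cP(\bP)^M$ is countable. Fact~\ref{fact:borel}, applied in $M[G]$, gives a Borel code there for the analytic set $B$. By correctness this code also defines $B$ in $V$. As $x\in B$, we have $B\notin\sI^{M[G]}$, and therefore $B\notin\sI$.
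\end{proof}

\section{Definability of ideals}

\subsection{Enumerating conditions}

\begin{definition}
A condition $B\in\bP_\sI$ is \emph{enumerating} if there are Borel functions $g_n\colon B\to2^\omega$ such that $\{y\in B:\forall n\,(g_n(y)\neq c)\}\in\sI$ for every $c\in2^\omega$.
\end{definition}

\begin{lemma}\label{lem:enum}
An enumerating condition $B$ forces the ground model continuum to be countable. Moreover, $\sI\res A$ is not $\bPi^1_2$ on $\bS^1_1$ for any positive $A\subseteq B$.
\end{lemma}

\begin{proof}
The generic point $y$ avoids the small Borel sets of the ground model, so the reals $g_n(y)$ include all of $2^\omega\cap V$.

For the second part, fix an analytic $\Phi\subseteq\omega^\omega\times2^\omega$ such that $U=\{z:\forall c\,(z,c)\in\Phi\}$ is not $\bS^1_2$. The sets $B_z=\{y\in B:\forall n\,(z,g_n(y))\in\Phi\}$ are the sections of an analytic set. If $z\in U$ then $B_z=B$. If $(z,c)\notin\Phi$, then $g_n(y)\neq c$ for all $y\in B_z$ and all $n$, so $B_z$ is small. Hence $\{z:B_z\in\sI\res A\}$ is the complement of $U$.
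\end{proof}

\begin{exmp}\label{ex:list}
For the $F_\sigma$ relation ``$c\in\ran(w)$'' between $2^\omega$ and $(2^\omega)^\omega$, the whole space is enumerating. So no restriction of its ideal to a positive set is $\bD^1_2$ on $\bS^1_1$.
\end{exmp}

\subsection{Three classical relations}

For eventual difference and refining, the conditions below are variants of the collapsing conditions in \cite[Theorems 7.4 and 7.13]{Schilhan}. The next lemma lets us treat these two cases together with localization.

\begin{lemma}\label{lem:cover}
Let $Z^0\subseteq Z^1\subseteq\dots$ be finite subsets of $2^\omega$, and let $\cO_j$ be a family of clopen sets covering $2^\omega\setminus Z^j$. Then one can successively choose finite $\cO'_j\subseteq\cO_j$ so that $\bigcup_{j\geq i}\cO'_j$ covers $2^\omega\setminus Z^i$ for every $i$. The family $\cO_j$ may depend on the earlier choices.
\end{lemma}

\begin{proof}
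At stage $j$, take $k_j\geq j$ such that all clopen sets chosen earlier depend only on the first $k_j$ coordinates. Let $\cO'_j$ cover the compact set
\[
(Z^{j+1}\setminus Z^j)\cup\{c:\forall c'\in Z^j\,(c\res k_j\neq c'\res k_j)\}.
\]
Suppose that $c$ is not covered by $\bigcup_{j\geq i}\cO'_j$. For each $j\geq i$ there is then $c_j\in Z^j$ with $c_j\res k_j=c\res k_j$. If $c_j\in Z^{l+1}\setminus Z^l$ with $i\leq l<j$, then $\cO'_l$ covers $c_j$, and hence also $c$. So all $c_j$ lie in the finite set $Z^i$. They converge to $c$, so $c\in Z^i$.
\end{proof}

\begin{thm}\label{thm:natural}
Let $R$ be eventual difference, refining or localization. Then $\bP_R$ has an enumerating condition. In particular $\bP_R$ is not proper, and $\sI_R$ is not $\bD^1_2$ on $\bS^1_1$.
\end{thm}

\begin{proof}
In each case we define a continuous $f$ on $2^\omega$ with
\[
\{c:f(c)Ry\}=\bigcup_k Z_k(y),
\]
where $Z_k(y)$ is compact and $y\mapsto Z_k(y)$ is Borel. The set $B$ of those $y$ for which all $Z_k(y)$ are finite is then Borel. By the Lusin--Novikov theorem there are Borel functions $g_n$ on $B$ with $\{c:f(c)Ry\}\subseteq\{g_n(y):n\in\omega\}$. So $B$ is enumerating as soon as it is positive. Given $x_0,x_1,\dots$, we must therefore find $y\in B$ with $x_iRy$ for all $i$. When the $x_i$ are functions, we write $F_j(m)=\{x_i(m):i<j\}$.

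\emph{Localization.} Identify $2^{<\omega}$ with $\omega$. Let $f(c)(m)=c\res m$ and
\[
Z_k(S)=\{c:\forall m\geq k\ \ c\res m\in S(m)\}.
\]
Let $Z^j$ be the set of $c$ with $c\res m\in F_j(m)$ for almost all $m$. It has at most $j$ elements. Start with $n_0=0$. Given $n_j$, let $\cO_j$ consist of the sets $\{c:c\res m\notin F_j(m)\}$ for $m\geq n_j$. Choose $\cO'_j$ by Lemma~\ref{lem:cover}, and take $n_{j+1}>2n_j+1$ above all $m$ that were used. Put $S(m)=F_j(m)$ for $m\in[n_j,n_{j+1})$. Then $S$ is a slalom with $x_i\in^*S$ for all $i$, and $Z_k(S)\subseteq Z^i$ whenever $n_i\geq k$.

\emph{Eventual difference.} Identify the clopen subsets of $2^\omega$ with natural numbers. Let $\langle\cP_m:m\in\omega\rangle$ list every finite clopen partition of $2^\omega$ infinitely often. Let $f(c)(m)$ be the piece of $\cP_m$ containing $c$, and let
\[
Z_k(d)=\{c:\forall m\geq k\ \ f(c)(m)\neq d(m)\}.
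\]
Let $\cO_j$ consist of the $U$ with $U\in\cP_m\setminus F_j(m)$ for infinitely many $m$, and put $Z^j=2^\omega\setminus\bigcup\cO_j$. Any $j+1$ points are separated by some partition, and one of their $j+1$ pieces belongs to $\cO_j$. So $|Z^j|\leq j$. Choose the $\cO'_j$ by Lemma~\ref{lem:cover}. Now pick $0=n_0<n_1<\dots$ and $d$ so that $d(m)\notin F_j(m)$ on $[n_j,n_{j+1})$, and so that each $U\in\cO'_j$ equals $d(m)$ for some $m$ in this interval with $U\in\cP_m$. Then $x_i\neq^*d$ for all $i$, and $Z_k(d)\subseteq Z^i$ whenever $n_i\geq k$.

\emph{Refining.} Enumerate the clopen sets without repetition as $\langle U_m:m\in\omega\rangle$. Let $f(c)=\{m:c\in U_m\}$, and let $Z_k(r)$ be the set of $c$ such that $r\setminus k$ is contained in $f(c)$ or disjoint from it. Call $A\subseteq\omega$ \emph{large} if
\[
Z(A)=\{c:A\subseteq^*f(c)\text{ or }A\subseteq^*\omega\setminus f(c)\}
\]
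is finite. Supersets of large sets are large.

Every finite partition of $\omega$ has a large piece. Otherwise choose distinct points $c_A\in Z(A)$, one for each piece $A$. For infinitely many $m$, membership of each $c_A$ in $U_m$ is opposite to its eventual value along $A$. Infinitely many of these $m$ lie in a single piece, which is absurd.

By K\"onig's lemma there are large sets $A_0\supseteq A_1\supseteq\dots$ such that $A_j$ is a cell of the partition generated by $x_0,\dots,x_{j-1}$. Apply Lemma~\ref{lem:cover} to $Z^j=Z(A_j)$ and $\cO_j=\{U_m\setminus U_{m'}:m,m'\in A_j\setminus j\}$. Let $r$ consist of the indices that were used, together with one element of each $A_j\setminus j$. Then $r$ is infinite and $r\subseteq^*A_j$ for all $j$, so $r$ refines every $x_i$. Finally $Z_k(r)\subseteq Z^k$.
\end{proof}

\section{Properness}

We next show that universality does not imply properness in $\ZFC$. The set of constructible reals is unchanged by forcing, so a list that contains it will continue to do so. To express this by an $F_\sigma$ relation we borrow two devices from \cite[Theorem 6.8]{Schilhan}: a first coordinate that selects a parameter, and a dominating real that bounds witnesses.

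The statement $u\in L[b]$ is $\Sigma^1_2$. So there is a recursive map $(b,u,y)\mapsto T(b,u,y)$ into the trees on $\omega$ such that, in every model, $u\in L[b]$ iff $T(b,u,y)$ is well-founded for some $y$.

\begin{definition}
Let $Y=2^\omega\times(2^\omega)^\omega\times\omega^\omega$, and let $Y_a$ be the set of points of $Y$ with first coordinate $a$. For $b,u\in2^\omega$ and $e,y\in\omega^\omega$, we let $(b,e,u,y)\mathrel{R_L}(a,w,d)$ hold if $b\neq a$, or if both of the following hold:
\begin{enumerate}
\item $e<^*d$;
\item $u\in\ran(w)$, or for some $k$ the tree $T(b,u,y)$ has a branch that is pointwise below $d+k$.
\end{enumerate}
\end{definition}

For fixed $k$, having such a branch is a closed condition by K\"onig's lemma. So $R_L$ is $F_\sigma$.

\begin{lemma}\label{lem:RL}
\leavevmode
\begin{enumerate}
\item $(a,w,d)$ is $R_L$-dominating over a model $M$ iff either $a\notin M$, or $d$ is dominating over $M$ and $2^\omega\cap L[a]^M\subseteq\ran(w)$.
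\item A set $A\subseteq Y_a$ is positive iff for each countable $C\subseteq2^\omega\cap L[a]$ and each $e\in\omega^\omega$ there is $(a,w,d)\in A$ with $C\subseteq\ran(w)$ and $e<^*d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $a\in M$, the other case being clear. If $u\in L[a]^M$, then $T(a,u,y)$ is well-founded for some $y\in M$. For this $y$ and any $e\in M$, the relation says exactly that $e<^*d$ and $u\in\ran(w)$. Conversely, suppose the condition in (1) holds, and let $e,u,y\in M$. If $T(a,u,y)$ is well-founded, then $u\in L[a]^M$ and so $u\in\ran(w)$. Otherwise the tree has a branch in $M$, and this branch is below $d+k$ for some $k$.

(2) The argument is the same. Given countably many tuples $(a,e',u,y)$, let $C$ collect the $u$ whose trees are well-founded. Let $e$ dominate every $e'$ and a branch of each remaining tree.
\end{proof}

\begin{thm}\label{thm:RL}
The relation $R_L$ has the total universality property. The forcing $\bP_{R_L}$ is proper if and only if $\omega_1$ is inaccessible to reals.
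\end{thm}

\begin{proof}
Let $(a,w,d)$ be $R_L$-dominating over a countable $M$, and let $\bQ\in M$. Suppose first that $a\notin M$. For each name $\tau\in M$ for an element of $2^\omega$, densely many conditions force $\tau(n)\neq a(n)$ for some specific $n$, since otherwise $a$ could be defined in $M$. So there is a generic $G$ with $a\notin M[G]$. If instead $a\in M$, Fact~\ref{fact:pcover} gives a generic $G$ with $d$ dominating over $M[G]$, and we have $L[a]^{M[G]}=L[a]^M$. In both cases $(a,w,d)$ is $R_L$-dominating over $M[G]$.

If $2^\omega\cap L[a]$ is uncountable, then by Lemma~\ref{lem:RL}(2), $Y_a$ is a condition forcing this set to be countable. So $\omega_1$ is collapsed.

Now let $\omega_1$ be inaccessible to reals. It suffices to extend a given condition $A$ to one below which the forcing is proper. If $A$ has uncountable projection to the first coordinate, take a perfect compact $A'\subseteq A$ on which this projection is injective. Uncountable subsets of $A'$ are positive and singletons are small, so below $A'$ we have Sacks forcing.

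Otherwise some $A\cap Y_a$ is positive. As $2^\omega\cap L[a]$ is countable,
\[
A'=\{(a,w,d)\in A: 2^\omega\cap L[a]\subseteq\ran(w)\}
\]
is a condition. A subset of $A'$ is positive iff its projection to the last coordinate is a dominating family. So below $A'$ we are forcing with the relation $e\mathrel{R}(w,d)\iff e<^*d$. By Fact~\ref{fact:pcover} this relation has the universality property. Its ideal is provably $\bD^1_2$ on $\bS^1_1$, because projections of analytic sets are uniformly analytic. Now apply Fact~\ref{fact:proper}.
\end{proof}

\begin{thm}\label{thm:sharps}
The following are equivalent:
\begin{enumerate}
\item Every set has a sharp.
\item In every set forcing extension, $\bP_\sI$ is proper whenever $\sI$ is provably $\bS^1_2$ on $\bS^1_1$ and has the weak universality property.
\item In every set forcing extension, $\bP_R$ is proper whenever $R$ is an $F_\sigma$ relation with the total universality property.
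\item In every set forcing extension, $\bP_{R_L}$ is proper.
\end{enumerate}
\end{thm}

\begin{proof}
Closure under sharps is preserved by set forcing, so (1) implies (2) by Facts~\ref{fact:sharps} and~\ref{fact:proper}. Clearly (2) implies (3), and (3) implies (4) by Theorem~\ref{thm:RL}.

For the remaining implication we use a standard covering argument. Let $Z$ be a set of ordinals without a sharp, and let $\lambda>\sup Z$ be a singular strong limit cardinal. By Jensen's covering lemma for $L[Z]$ we have $(\lambda^+)^{L[Z]}=\lambda^+$. Let $G$ be $\Coll(\omega,\lambda)$-generic over $V$. Then $L[Z][G]=L[a]$ for a real $a$, and $\omega_1^{L[a]}=\lambda^+=\omega_1^{V[G]}$. By Theorem~\ref{thm:RL}, $\bP_{R_L}$ is not proper in $V[G]$.
\end{proof}

In $L$, a single relation with the universality property violates both conclusions of Schilhan's theorem. Let $R_0$ be the restriction of $R_L$ to $Y_0$, where $0$ is the constant sequence. The proof of Theorem~\ref{thm:RL} shows that $R_0$ has the total universality property.

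\begin{thm}\label{thm:inL}
Assume $V=L$. Then $\bP_{R_0}$ is nowhere proper, and no restriction of $\sI_{R_0}$ to a positive set is $\bD^1_2$ on $\bS^1_1$. Moreover, some positive analytic set has no positive Borel subset.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:RL}(2), the functions $g_n(0,w,d)=w(n)$ witness that $Y_0$ is enumerating. So the first two claims follow from Lemma~\ref{lem:enum}.

Harrington \cite{Harrington} proved that $0^\#$ exists if every analytic Turing invariant set contains or is disjoint from a cone. So there is an analytic Turing invariant $D\subseteq2^\omega$ which meets every cone and contains none. Let $A$ be the analytic set of points of $Y_0$ that are Turing equivalent to a member of $D$. Given a sequence $w$ and $e\in\omega^\omega$, choose $z\in D$ computing both. Then $(0,\langle z\rangle^\frown w,e+1)\in A$. So $A$ is positive.

Suppose that $B\subseteq A$ is Borel and positive. By Lemma~\ref{lem:RL}(2), every real is computable from a member of $B$. The set of reals Turing equivalent to a member of $B$ is Borel, so by Borel determinacy \cite{Martin} it contains a cone. But it is a subset of $D$.
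\end{proof}

Theorem~\ref{thm:sharps} concerns all forcing extensions at once. For properness in $V$ alone, we only know that inaccessibility to reals is necessary and that sharps are sufficient.

\begin{quest}
Suppose that $\omega_1$ is inaccessible to reals. Is $\bP_R$ proper for every Borel relation $R$ with the universality property?
\end{quest}

\section{Two somewhere proper forcing notions}

In this section we find conditions on which $\sI_{\neq^*}$ and $\sI_{\in^*}$ coincide with a $P$-cover ideal. On them, a single real does the work of a slalom of unbounded width. Coding a block of a slalom by one integer is familiar from the combinatorial characterizations of $\operatorname{non}(\mathcal M)$ in \cite[Section 2.4]{BJ}. The difficulty is to build the decoding into a set that is still positive.

Define
\[
W_0=1,\qquad W_t=(t+1)(1+2W_{t-1}),\qquad \ell_t=2^{t+3}W_{t+1}.
\]
Partition $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_t|=(t+1)\ell_t$. Call $S\colon\omega\to[\omega]^{<\omega}$ \emph{narrow} if $|S(m)|\leq t+1$ for all $m\in I_t$. For $r\geq1$, let $\langle s_{r,v}:v\in\omega\rangle$ enumerate the functions from $I_r$ to $[\omega]^{\leq r+1}$.

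For $A\subseteq\omega\times\omega$ write $A(m)=\{k:(m,k)\in A\}$, and put
\[
\mu(A)=\sup\{|A(m)|/(t+1):t\in\omega,\ m\in I_t\},\qquad K=\Exh(\mu).
\]
Then $\mu$ is a lower semicontinuous submeasure, and $K$ contains the graph of every function. Each $A\in K$ has finite columns, and $m\mapsto A(m)$ agrees almost everywhere with a narrow function.

\subsection{True eventually different forcing}

Split each $I_t$ into sets $J_{r,t}$ of size $\ell_t$, for $1\leq r\leq t+1$. For $r\geq 1$ let
\[
D_r=\bigcup_{t\geq r-1}J_{r,t}.
\]
The sets $D_r$ partition $\omega$. It is essential that $D_r$ begins one block \emph{before} $I_r$. Let $B$ be the $G_\delta$ set of all $d\in\omega^\omega$ such that, for all $r\geq1$ and $v\in\omega$,
\[
v\notin d[D_r]\ \rightarrow\ \forall m\in I_r\ \ d(m)\notin s_{r,v}(m).
\]

\begin{lemma}\label{lem:code}
For each narrow $S$ there is $x_S\in\omega^\omega$, recursive in $S$, such that every $d\in B$ with $x_S\neq^*d$ satisfies $d(m)\notin S(m)$ for almost all $m$.
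\end{lemma}

\begin{proof}
Let $x_S$ be constant on $D_r$ with value $v_r$, where $s_{r,v_r}=S\res I_r$. If $x_S\neq^*d$, then $v_r\notin d[D_r]$ for almost all $r$, since the $D_r$ are disjoint. For these $r$, the function $d$ avoids $S$ on $I_r$.
\end{proof}

\begin{lemma}\label{lem:positive}
For each narrow $S$ there is $d\in B$ with $d(m)\notin S(m)$ for all $m$.
\end{lemma}

\begin{proof}
We first enlarge $S$ to a function $S^*$ with $|S^*(m)|\leq W_t$ for $m\in I_t$, by recursion on $t$. On $I_0$ let $S^*=S$. Once $S^*$ is defined on $I_t$, put, for $1\leq r\leq t+1$,
\[
H_{r,t}=\{v: v\in S^*(m)\text{ for more than $\ell_t/2$ many }m\in J_{r,t}\}.
\]
Counting pairs $(m,v)$ gives $|H_{r,t}|\leq2W_t$. For $t\geq1$ and $m\in I_t$, let
\[
S^*(m)=S(m)\cup\bigcup\{s_{t,v}(m):v\in H_{t,t-1}\}.
\]
This set has at most $(t+1)(1+2W_{t-1})=W_t$ elements, as required.

Fix $r\geq1$. We define $d$ on $D_r$ so that it avoids $S^*$ and takes every value outside $H_{r,r-1}$. Let $v\notin H_{r,r-1}$. If $v\in H_{r,t}$ for some $t\geq r$, let $t(v)+1$ be the least such $t$. Otherwise let $t(v)=r-1+v$. In both cases $v\notin H_{r,t(v)}$, so $v\notin S^*(m)$ for at least half of the $m\in J_{r,t(v)}$. For a fixed $t$, the number of $v$ with $t(v)=t$ is at most
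\[
|H_{r,t+1}|+1\leq2W_{t+1}+1\leq\ell_t/2.
\]
We can therefore greedily choose distinct points $m_v\in J_{r,t(v)}$ with $v\notin S^*(m_v)$. Put $d(m_v)=v$. At every other $m\in D_r$, let $d(m)$ be any number outside $S^*(m)$.

Doing this for all $r$ gives a function $d$ that avoids $S^*$, and hence $S$, everywhere. If $v\notin d[D_r]$, then $v\in H_{r,r-1}$. In that case $s_{r,v}(m)\subseteq S^*(m)$ on $I_r$, so $d$ avoids $s_{r,v}$. Thus $d\in B$.
\end{proof}

\begin{thm}\label{thm:ed}
The set $B$ is a condition in $\bP_{\neq^*}$, and the following hold.
\begin{enumerate}
\item $\bP_{\neq^*}$ is proper below $B$.
\item Every $d\in B$ which is eventually different over a countable model $M$ is universally eventually different over $M$.
\item $\sI_{\neq^*}\res B$ is provably $\bD^1_2$ on $\bS^1_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify functions with their graphs. Since $K$ contains all graphs, every set in $\sI_{\neq^*}$ is in $\sI_K$. Conversely, by Lemma~\ref{lem:code}, for each $A\in K$ there is a real $x$ such that every $d\in B$ with $x\neq^*d$ is almost disjoint from $A$. So the two ideals agree on subsets of $B$, and this holds in every model. Countably many members of $K$ are almost contained in a single one, so $B$ is positive by Lemma~\ref{lem:positive}. Now (1) and (3) follow from Fact~\ref{fact:pcover}.

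For (2), Lemma~\ref{lem:code} shows that $d$ is almost disjoint from every member of $K\cap M$. Given $\bQ\in M$, Fact~\ref{fact:pcover} yields a generic $G$ such that $d$ is almost disjoint from every member of $K\cap M[G]$. In particular $d$ is eventually different over $M[G]$.
\end{proof}

\subsection{True localization forcing}

Schilhan suggested that $\bP_{\in^*}$ might be improper \cite[Section 6.3.3]{Schilhan}, and Theorem~\ref{thm:natural} confirms this. Again the failure is only local.

\begin{thm}\label{thm:loc}
$\bP_{\in^*}$ is proper below some condition.
\end{thm}

\begin{proof}
Let $B'$ be the Borel set of slaloms $S$ such that $s_{r,v}(m)\subseteq S(m)$ whenever $r\geq1$, $v\in S(r)$ and $m\in I_r$. Identify a slalom $S$ with the set $\{(m,k):k\notin S(m)\}$. This set is almost disjoint from $A\in K$ iff $A(m)\subseteq S(m)$ for almost all $m$. As before, every set in $\sI_{\in^*}$ is in $\sI_K$.

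Conversely, given a narrow $T$, choose $x$ with $s_{r,x(r)}=T\res I_r$ for all $r\geq1$. If $S\in B'$ and $x\in^*S$, then $T(m)\subseteq S(m)$ for almost all $m$. So the two ideals agree on subsets of $B'$. By Fact~\ref{fact:pcover}, it remains to show that $B'$ is positive.

Let $T$ be narrow. Define $S=T$ on $I_0$, and for $r\geq1$ and $m\in I_r$ put
\[
S(m)=T(m)\cup\bigcup\{s_{r,v}(m):v\in S(r)\}.
\]
This is a legitimate recursion, because $\min I_r\geq\ell_{r-1}>r$. By induction, $|S(m)|\leq(r+1)(1+W_{r-1})\leq W_r$ on $I_r$. Hence, for $r\geq1$,
\[
\sum_{m\in I_r}\frac{|S(m)|}{m^2}\leq\frac{2W_r}{\ell_{r-1}}=2^{-r-1}.
\]
So $S$ is a slalom in $B'$ with $T(m)\subseteq S(m)$ for all $m$. As $K$ is a $P$-ideal, $B'$ is positive.
\end{proof}

We have not been able to adapt either construction to refining, so the following remains open.

\begin{quest}[{\cite[Question 7.17]{Schilhan}}]
Does refining forcing have a condition below which it is proper?
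\end{quest}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BHS} J.~Brendle, G.~Hjorth and O.~Spinas, \emph{Regularity properties for dominating projective sets}, Ann. Pure Appl. Logic 72 (1995), 291--307.

\bibitem{FZ} I.~Farah and J.~Zapletal, \emph{Four and more}, Ann. Pure Appl. Logic 140 (2006), 3--39.

\bibitem{FMW} Q.~Feng, M.~Magidor and H.~Woodin, \emph{Universally Baire sets of reals}, in: Set Theory of the Continuum, Springer, 1992, 203--242.

\bibitem{Harrington} L.~Harrington, \emph{Analytic determinacy and $0^\#$}, J. Symbolic Logic 43 (1978), 685--693.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Khomskii} Y.~Khomskii, \emph{Regularity Properties and Definability in the Real Number Continuum}, PhD thesis, Universiteit van Amsterdam, 2012.

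\bibitem{Martin} D.~A.~Martin, \emph{Borel determinacy}, Ann. of Math. 102 (1975), 363--371.

\bibitem{Schilhan} J.~Schilhan, \emph{Universal domination and idealized forcing}, arXiv:2608.18964, 2026.

\bibitem{Zapletal2008} J.~Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
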